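\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\mmod}{\mathrm{mod}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\act}[2]{{}^{#1}\!#2}
\newcommand{\ld}[1]{{}^{\vee}\!#1}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

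\begin{document}

\title[Tannaka duality for Hopf crossed module-coalgebras]{Tannaka duality for\\ Hopf crossed module-coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"ozer and Virelizier showed that the modules over a Hopf $\chi$-coalgebra, where $\chi$ is a crossed module, form a $\chi$-graded monoidal category. We extend this theorem to Hopf $\chi$-coalgebras with a set of faces and prove its converse. We then show that all $\chi$-fusion categories arise in this way, for every crossed module and over every algebraically closed field. When the cokernel of $\chi$ is finite, we give an optimal bound for the number of faces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum invariants of 3-manifolds can be built from Hopf algebras or from monoidal categories, and Tannaka duality relates the two kinds of input. A finite tensor category comes from a Hopf algebra exactly when it has a fiber functor (see \cite{Ul,EGNO}). Many fusion categories have none. Hayashi \cite{Ha2} proved that they all come nonetheless from face algebras, a class of weak Hopf algebras (see also \cite{BNS,Os}).

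Both kinds of input have graded versions, designed for manifolds equipped with a map to a fixed space. For aspherical targets they are due to Turaev \cite{Tu}, and a reconstruction theorem in this setting was given by Zunino \cite{Zu}. For homotopy 2-types, described by crossed modules $\chi\co E\to H$, they are due to S\"ozer and Virelizier. In a $\chi$-graded monoidal category, or $\chi$-category, the objects are graded by $H$ and the morphisms by $E$. Spherical $\chi$-fusion categories yield state sum invariants of maps from 3-manifolds to $B\chi$ (see \cite{SV1}), and involutory Hopf $\chi$-coalgebras yield Kuperberg-type invariants of such maps (see \cite{SV3}).

The link between the two notions is \cite[Theorem 8.1]{SV2}: the modules over a Hopf $\chi$-coalgebra $A$ form a closed $\chi$-category $\Mod_\chi(A)$. Sufficient conditions for its subcategory $\mmod_\chi(A)$ of finite rank modules to be $\chi$-fusion are given in \cite[Theorem 8.3]{SV2}. Davies \cite{Da} has since described the linear structure of semisimple $\chi$-graded categories, leaving the monoidal product aside. As far as we know, no reconstruction theorem is available for $E\neq 1$. In this paper, we determine which $\chi$-categories come from Hopf $\chi$-coalgebras, and we enlarge the construction so that it produces all $\chi$-fusion categories.

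To this end, we define Hopf $\chi$-coalgebras with a set $I$ of faces. These are families of algebras $A=\{A_x\}_{x\in H}$ in which the unit of $A_x$ is replaced by orthogonal idempotents indexed by $I\times I$. The Hopf $\chi$-coalgebras of \cite{SV2} are those with one face. We show that $\Mod_\chi(A)$ is a closed $\chi$-category for any set of faces, even in the absence of an antipode (see Theorem~\ref{thm-mod}), and we give necessary and sufficient conditions for $\mmod_\chi(A)$ to be $\chi$-fusion (see Theorem~\ref{thm-criterion}). Next we prove the converse: these categories are characterized by the existence of a suitable monoidal functor to $I\times I$-graded modules, and this functor determines $A$ (see Theorems~\ref{thm-converse} and~\ref{thm-Tannaka}). Taking one face, we obtain the exact range of the construction of \cite{SV2}.

Our main result (Theorem~\ref{thm-main}) holds for an arbitrary crossed module $\chi$ and an algebraically closed field of arbitrary characteristic. It asserts that \emph{every $\chi$-fusion category $\cc$ (with finite direct sums) is equivalent to $\mmod_\chi(A)$ for some Hopf $\chi$-coalgebra with faces $A$ of finite type}. If $\pi_1(B\chi)=\Coker(\chi)$ is finite, then the set of faces can be chosen so that
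$$
|I|\leq |\Coker(\chi)|\cdot \FP(\cc_1),
$$
where $\cc_1$ is the fusion category formed by the objects and morphisms of trivial degree. The groups $E$, $H$, and $\pi_2(B\chi)$ may be infinite. Examples show that this bound is attained, that infinitely many faces may be needed when $\Coker(\chi)$ is infinite, and that neither the semisimplicity nor the assumption on the field can be dropped.

For the trivial crossed module, the realization statement is Hayashi's theorem. His proof lets the category act on itself, and this does not carry over. Indeed, a $\chi$-fusion category need not be semisimple or have finite dimensional Hom-spaces, while its semisimple subcategory of degree $1$ morphisms is not stable under the action. We act instead on the idempotent completion of a quotient of $\cc$ by a character of $\End_\cc(\un)$, a variant of de-equivariantization (see \cite{DGNO}). In characteristic $p$, the semisimplicity of this category rests on the fact that stabilizers of simple objects have order prime to $p$ (see Lemma~\ref{lem-stab}). For ungraded fusion categories, this fact follows from a theorem of Coulembier, Stroi\'nski, and Zorman \cite{CSZ}. We give a direct proof, by a Perron--Frobenius argument in the spirit of \cite{KMMZ}.

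Here is the plan of the paper. Section~\ref{sect-graded} recalls $\chi$-categories. In Section~\ref{sect-faces}, we define Hopf $\chi$-coalgebras with faces, and in Section~\ref{sect-rep} we study their representations. Section~\ref{sect-reconstruction} contains the reconstruction theorems and Section~\ref{sect-fusion} the main result. Its optimality is discussed in Section~\ref{sect-optimal}.\\

In all that follows, $\kk$ is a nonzero commutative ring. Statements of \cite{SV2} are numbered as in the arXiv version of May 2023.

\section{Graded monoidal categories}\label{sect-graded}

We collect here the definitions from \cite{SV1,SV2} that we need. Our reference for monoidal categories is \cite{EGNO}. The left and right duals of an object $X$ are denoted by $\ld{X}$ and $X^\vee$, with evaluations $\ld{X}\otimes X\to\un$ and $X\otimes X^\vee\to\un$.

\subsection{Crossed modules}
We fix once and for all a \emph{crossed module} $\chi\co E\to H$. Thus $\chi$ is a group homomorphism, $H$ acts on the group $E$, and for all $x\in H$ and $e,f\in E$,
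$$
\chi(\act{x}{e})=x\chi(e)x^{-1}\quad\text{and}\quad \act{\chi(e)}{f}=efe^{-1}.
$$
The second equality is the Peiffer identity.

\subsection{Categories graded by a crossed module}\label{sect-chi-cat}
A \emph{$\chi$-category} is a $\kk$-linear monoidal category $\cc$ with the following structure.
\begin{enumerate}
\item Each Hom-set is graded: $\Hom_\cc(X,Y)=\bigoplus_{e\in E}\Hom^e_\cc(X,Y)$. If $\alpha$ and $\beta$ have degrees $e$ and $f$, then $\beta\alpha$ has degree $fe$. Identities and monoidal constraints have degree $1$.
\item The morphisms of degree $1$ form a monoidal category $\cc^1$, the \emph{1-subcategory}. It comes with full subcategories $\{\cc_x\}_{x\in H}$ such that $\un\in\cc_1$ and $\cc_x\otimes\cc_y\subset\cc_{xy}$. Every object is a finite direct sum in $\cc^1$ of objects of these subcategories.
\item If $X\in\cc_x$ and $Y\in\cc_y$ with $y\neq\chi(e)x$, then $\Hom^e_\cc(X,Y)=0$.
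\item If $\alpha$ has degree $e$ and source in $\cc_x$, and $\beta$ has degree $f$, then $\alpha\otimes\beta$ has degree $e\,\act{x}{f}$.
\end{enumerate}
We let $\cc_x$ contain all the objects whose summands of the other degrees vanish. Note that the morphisms of $\cc_x$ have degree $1$.

A $\chi$-category is \emph{closed} (respectively, \emph{rigid}) if it has left and right internal Homs (respectively, duals) with evaluations and coevaluations of degree $1$. The duals of an object of $\cc_x$ then lie in $\cc_{x^{-1}}$. A \emph{pivotal structure} on a rigid $\chi$-category is a monoidal natural isomorphism, with components of degree $1$, from the identity functor to the double left dual functor.

\subsection{Additivity and equivalences}\label{sect-additive}
An \emph{$e$-isomorphism} is an isomorphism of degree $e$. Any $e$-isomorphism $t\co X\to X'$ induces bijections
\begin{equation}\label{eq-shift}
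\Hom^1_\cc(X',Y)\to\Hom^e_\cc(X,Y),\quad \alpha\mapsto\alpha t.
\end{equation}
A $\chi$-category $\cc$ is \emph{$E$-additive} if $\cc^1$ has finite direct sums and every object is the source of an $e$-isomorphism for every $e\in E$. (This form of the definition is that of \cite{Da}.) In this case, the objects of $\cc_{\chi(e)x}$ are exactly the targets of the $e$-isomorphisms with source in $\cc_x$.

A \emph{$\chi$-functor} is a $\kk$-linear strong monoidal functor which preserves the degrees of objects and morphisms and whose constraints have degree $1$. It is a \emph{$\chi$-equivalence} if it is fully faithful and induces an equivalence of 1-subcategories. When the source is $E$-additive, the second condition implies the first, by \eqref{eq-shift}.

\subsection{Finite $\chi$-tensor categories}
Let $\kk$ be a field. A \emph{finite $\chi$-tensor category} is an $E$-additive rigid $\chi$-category $\cc$ such that:
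\begin{enumerate}
\item each $\cc_x$ is equivalent to the category of finite dimensional modules over a nonzero finite dimensional algebra;
\item $\un$ is an irreducible object of the abelian category $\cc_1$, and $\End^1_\cc(\un)=\kk$.
\end{enumerate}
It is \emph{$\chi$-fusion} if moreover each $\cc_x$ is semisimple and its irreducible objects have only scalar endomorphisms. In \cite{SV1,SV2}, a $\chi$-fusion category is not required to have all finite direct sums. Adjoining them formally gives the notion above.

\section{Hopf crossed module-coalgebras with faces}\label{sect-faces}

In this section, $I$ is a nonempty set. A matrix indexed by $I\times I$ (of elements, modules, or functors) is \emph{locally finite} if each row and each column has finitely many nonzero entries.

\subsection{Matrices of modules}
Let $\Mat_I$ be the category of graded $\kk$-modules $M=\bigoplus_{i,j\in I}M_{ij}$ and grading-preserving linear maps. It is monoidal, with product
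$$
(M\odot N)_{il}=\bigoplus_{j\in I}M_{ij}\otimes N_{jl}.
$$
Its unit object $\un$ is free on a basis $(u_i)_{i\in I}$, with $u_i$ in bidegree $(i,i)$.

Let $\mat_I$ be the full monoidal subcategory of locally finite matrices of finitely generated projective modules. It is rigid. The left dual of $M$ is $M^*$, where $(M^*)_{ji}=\Hom_\kk(M_{ij},\kk)$. We extend these linear forms by zero to $M$, and we identify $(M\odot M^*)_{il}$ with $\bigoplus_j\Hom_\kk(M_{lj},M_{ij})\subset\End_\kk(M)$. Then
$$
\ev_M(f\otimes m)=f(m)u_j\quad\text{and}\quad \coev_M(u_i)=\sum_j\id_{M_{ij}}
$$
for $f\in(M^*)_{ji}$ and $m\in M_{il}$. The usual isomorphism $M\cong M^{**}$ is monoidal.

\subsection{Algebras with faces}\label{sect-I-algebras}
An \emph{$I$-algebra} is an associative $\kk$-algebra $B$, possibly without unit, with a locally finite matrix $(1_{ij})_{i,j\in I}$ of pairwise orthogonal idempotents such that $B=\bigoplus 1_{i'j'}B1_{ij}$. It is of \emph{finite type} if all the $\kk$-modules $1_{i'j'}B1_{ij}$ are finitely generated projective.

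We denote by $\Mod(B)$ the category of left $B$-modules $M$ which are the direct sum of their subspaces $M_{ij}=1_{ij}M$. The matrix $(M_{ij})$ is automatically locally finite. The modules for which it belongs to $\mat_I$ form a full subcategory $\mmod(B)$. The functor $M\mapsto M_{ij}$ is represented by $B1_{ij}$, which lies in $\mmod(B)$ when $B$ is of finite type.

Suppose that $\kk$ is a field, that $B$ is of finite type, and that $BpB=B$ for some finite sum $p$ of distinct idempotents $1_{ij}$. Then $M\mapsto pM$ is an equivalence from $\mmod(B)$ to the category of finite dimensional $pBp$-modules. This is the usual Morita equivalence. Its quasi-inverse $Bp\otimes_{pBp}?$ takes values in $\mmod(B)$ because each $1_{ij}Bp$ is finite dimensional.

\subsection{Crossed module-bicoalgebras with faces}
A \emph{$\chi$-bicoalgebra with faces $I$} is a family $A=\{A_x\}_{x\in H}$ of $I$-algebras, together with a linear map $\varepsilon\co A_1\to\kk$ and multiplicative linear maps
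$$
\Delta_{x,y}\co A_{xy}\to A_x\otimes A_y\quad\text{and}\quad \phi_{x,e}\co A_x\to A_{\chi(e)x}\qquad(x,y\in H,\ e\in E),
$$
subject to three groups of axioms. First, $\Delta$ is coassociative with counit $\varepsilon$:
\begin{gather*}
(\Delta_{x,y}\otimes\id)\Delta_{xy,z}=(\id\otimes\Delta_{y,z})\Delta_{x,yz},\\
(\varepsilon\otimes\id)\Delta_{1,x}=\id=(\id\otimes\varepsilon)\Delta_{x,1}.
\end{gather*}
Second, for all $a,b\in A_1$,
\begin{equation}\label{eq-face}
\Delta_{x,y}(1_{il})=\sum_j1_{ij}\otimes1_{jl},\quad \varepsilon(1_{ij})=\delta_{i,j},\quad \varepsilon(ab)=\sum_i\varepsilon(a1_{ii})\varepsilon(1_{ii}b).
\end{equation}
Third, $\phi$ is a $\chi$-action as in \cite{SV2} and preserves the idempotents:
\begin{gather}
\phi_{x,e}(1_{ij})=1_{ij},\qquad \phi_{x,1}=\id,\qquad \phi_{\chi(e)x,f}\,\phi_{x,e}=\phi_{x,fe},\label{eq-act1}\\
(\phi_{x,e}\otimes\phi_{y,f})\Delta_{x,y}=\Delta_{\chi(e)x,\chi(f)y}\,\phi_{xy,\,e\,\act{x}{f}}.\label{eq-act2}
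\end{gather}
All these sums are finite. We write $\Delta_{x,y}(a)=a_{(1)}\otimes a_{(2)}$. By \eqref{eq-face}, the counit vanishes on $1_{i'j'}A_11_{ij}$ unless $i=j$ and $i'=j'$, and
\begin{equation}\label{eq-block}
\Delta_{x,y}(1_{i'l'}A_{xy}1_{il})\subset\bigoplus_{j,j'}1_{i'j'}A_x1_{ij}\otimes1_{j'l'}A_y1_{jl}.
\end{equation}
We say that $A$ is of \emph{finite type} if each $A_x$ is. We say that $A$ is \emph{connected} if $A_x\neq0$ and $\varepsilon(1_{jj}A_11_{ii})\neq0$ for all $x\in H$ and $i,j\in I$.

\subsection{Antipodes}\label{sect-antipodes}
An \emph{antipode} for $A$ is a family of anti-multiplicative linear isomorphisms $S_x\co A_{x^{-1}}\to A_x$ such that $S_x(1_{ij})=1_{ji}$ and, for all $a\in A_1$,
\begin{equation}\label{eq-antipode}
S_x(a_{(1)})a_{(2)}=\sum_{i,j}\varepsilon(a1_{jj})1_{ij}\quad\text{and}\quad a_{(1)}S_x(a_{(2)})=\sum_{i,j}\varepsilon(1_{ii}a)1_{ij}.
\end{equation}
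These are equalities in $A_x$, involving $\Delta_{x^{-1},x}$ and $\Delta_{x,x^{-1}}$ respectively. A \emph{Hopf $\chi$-coalgebra with faces $I$} is a $\chi$-bicoalgebra with faces $I$ which has an antipode.

\subsection{Particular cases}
1. If $I$ has one element, then the $A_x$ are unital, and \eqref{eq-face} says that $\Delta_{x,y}$ and $\varepsilon$ are homomorphisms of unital algebras. We recover exactly the $\chi$-bicoalgebras and the Hopf $\chi$-coalgebras of \cite{SV2}.

2. If $E=H=1$ and $I$ is finite, then the axioms are a form of those of Hayashi's face algebras \cite{Ha1}. Weak Hopf algebras graded by a group appear in \cite{VW}, and face algebras with infinitely many faces in \cite{DT}.

\section{Categories of representations}\label{sect-rep}

In this section, $A$ is a $\chi$-bicoalgebra with faces $I$. We construct its categories of representations, following the pattern of \cite[Section 8]{SV2}.

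\subsection{Modules}\label{sect-modules}
An \emph{$A$-module} is a direct sum $M=\bigoplus_{x\in H}M_x$ with $M_x\in\Mod(A_x)$ and $M_x=0$ for almost all $x$. A \emph{morphism of degree $e$} from $M$ to $N$ is a linear map $\alpha$ such that
$$
\alpha(M_x)\subset N_{\chi(e)x}\quad\text{and}\quad\alpha(am)=\phi_{x,e}(a)\alpha(m)
$$
for all $a\in A_x$ and $m\in M_x$. We let $\Hom(M,N)$ be the external direct sum over $e\in E$ of the modules of morphisms of degree $e$. By \eqref{eq-act1}, the composition of maps multiplies the degrees, and morphisms preserve the $I\times I$-grading. This defines a category $\Mod_\chi(A)$ and a \emph{forgetful functor} $\Mod_\chi(A)\to\Mat_I$, which sends $(\alpha_e)_{e\in E}$ to $\sum_e\alpha_e$. The modules whose image lies in $\mat_I$ form a full subcategory $\mmod_\chi(A)$.

Let $M\in\Mod(A_x)$ and $N\in\Mod(A_y)$. By \eqref{eq-face} and \eqref{eq-block}, the coproduct makes $M\odot N\subset M\otimes N$ an object of $\Mod(A_{xy})$ with the expected bigrading. By \eqref{eq-face}, the formula
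$$
au_i=\sum_j\varepsilon(1_{jj}a1_{ii})u_j
$$
makes $\un$ an object of $\Mod(A_1)$. The associativity constraints of $\Mat_I$ are linear over $A$ by coassociativity. So are the unit constraints: for $a\in1_{i'l'}A_x1_{il}$ and $m\in M_{il}$,
\begin{equation}\label{eq-unit}
a(u_i\otimes m)=u_{i'}\otimes\varepsilon(a_{(1)})a_{(2)}m\quad\text{and}\quad a(m\otimes u_l)=\varepsilon(a_{(2)})a_{(1)}m\otimes u_{l'}.
\end{equation}
Hence the $A$-modules and the morphisms of degree $1$ form a monoidal category. The next lemma relates \eqref{eq-antipode} to duality in this category.

\begin{lem}\label{lem-dual}
Let $S_x\co A_{x^{-1}}\to A_x$ be an anti-multiplicative linear map with $S_x(1_{ij})=1_{ji}$, and let $M\in\mmod(A_x)$. Let $A_{x^{-1}}$ act on $M^*$ by $(af)(m)=f(S_x(a)m)$. Then $\ev_M$ (respectively, $\coev_M$) is $A_1$-linear if and only if, for all $a\in A_1$, the two sides of the first (respectively, second) equality in \eqref{eq-antipode} have the same action on $M$.
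\end{lem}

\begin{proof}
Let $a\in1_{j'l'}A_11_{jl}$. By \eqref{eq-block}, both sides of the first equality lie in $\bigoplus_i1_{ij}A_x1_{il}$ and vanish if $j'\neq l'$. The right-hand side is $\varepsilon(a)\sum_i1_{il}$. For $f\in(M^*)_{ji}$ and $m\in M_{il}$, we have
$$
\ev_M\bigl(a(f\otimes m)\bigr)=f\bigl(S_x(a_{(1)})a_{(2)}m\bigr)u_{j'}\quad\text{and}\quad a\,\ev_M(f\otimes m)=\varepsilon(a)f(m)u_{j'}.
$$
The first claim follows, since linear forms separate the points of a projective module.

Now let $a\in1_{i'l'}A_11_{il}$. If $i\neq l$, then both sides of the second equality vanish, and $a$ annihilates $\un$ and the image of $\coev_M$. If $i=l$, then the endomorphisms $a\,\coev_M(u_i)$ and $\coev_M(au_i)$ of $M$ are the actions of $a_{(1)}S_x(a_{(2)})$ and $\varepsilon(a)\sum_j1_{i'j}$ respectively. This gives the second claim.
\end{proof}

\subsection{The graded monoidal structure}
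Let $\alpha$ and $\beta$ be morphisms of degrees $e$ and $f$, with sources in $\Mod(A_x)$ and $\Mod(A_y)$. By \eqref{eq-act2}, the map $\alpha\odot\beta$ is a morphism of degree $e\,\act{x}{f}$. We define the monoidal product of $\alpha$ and $\beta$ to be this map, placed in this degree, and we extend the definition additively.

\begin{thm}\label{thm-mod}
The category $\Mod_\chi(A)$ is an $E$-additive closed $\chi$-category whose 1-subcategory is abelian, and the forgetful functor is strict monoidal. The subcategory $\mmod_\chi(A)$ is an $E$-additive $\chi$-category. It is rigid if $A$ has an antipode.
\end{thm}

\begin{proof}
The functoriality of $\odot$ and the naturality of the constraints hold for the underlying maps, so it suffices to compare degrees. Let $\alpha,\beta$ be as above, and let $\alpha',\beta'$ be composable with them, of degrees $e',f'$. By the Peiffer identity,
$$
\bigl(e'\,\act{\chi(e)x}{f'}\bigr)\bigl(e\,\act{x}{f}\bigr)=e'e\;{}^{x}(f'f),
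$$
so $(\alpha'\odot\beta')(\alpha\odot\beta)$ and $\alpha'\alpha\odot\beta'\beta$ have the same degree. If $\gamma$ has degree $g$, then both $(\alpha\odot\beta)\odot\gamma$ and $\alpha\odot(\beta\odot\gamma)$ have degree $e\,\act{x}{f}\,\act{xy}{g}$. Also $\id_\un\odot\alpha$ and $\alpha\odot\id_\un$ have degree $e$. Thus $\Mod_\chi(A)$ is a $\chi$-category. Its 1-subcategory is the direct sum of the abelian categories $\Mod(A_x)$. Any $M\in\Mod(A_x)$ becomes an $A_{\chi(e)x}$-module $M'$ through $\phi_{x,e}^{-1}$, and the identity map $M\to M'$ is an $e$-isomorphism. This proves the $E$-additivity. All these constructions preserve $\mmod_\chi(A)$.

For the closedness, it is enough to treat $M\in\Mod(A_y)$. The functor $M\odot?\co\Mod(A_x)\to\Mod(A_{yx})$ is a cocontinuous functor between categories of modules, and so has a right adjoint. Summing over $x$, we get for each $A$-module $N$ an $A$-module $[M,N]$ and a morphism $\epsilon\co M\odot[M,N]\to N$ of degree $1$ such that
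$$
\Hom^e(L,[M,N])\to\Hom^{\act{y}{e}}(M\odot L,N),\quad\alpha\mapsto\epsilon(\id_M\odot\alpha)
$$
is bijective for $e=1$ and all $L$. Applying \eqref{eq-shift} to an $e$-isomorphism $t\co L\to L'$ and to $\id_M\odot t$, we see that it is bijective for all $e$. Hence $[M,N]$ is a right internal Hom in $\Mod_\chi(A)$, with evaluation and coevaluation of degree $1$. The same argument applies to $?\odot M$, with $e$ in place of $\act{y}{e}$.

Assume that $A$ has an antipode. Lemma~\ref{lem-dual} provides left duals in $\mmod_\chi(A)^1$. The reverse monoidal product on this category is the one associated with $A'_x=A_{x^{-1}}$, the idempotents $1'_{ij}=1_{ji}$, and the flipped coproduct. Applying $S_x^{-1}$ to \eqref{eq-antipode} shows that $S'_x=S_x^{-1}$ satisfies \eqref{eq-antipode} for $A'$. Since Lemma~\ref{lem-dual} does not involve $\phi$, it applies to $A'$ and provides right duals.
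\end{proof}

\subsection{Remark}
For one face, Theorem~\ref{thm-mod} gives back \cite[Theorem 8.1]{SV2}, with two provisos. First, we have made explicit that modules have finite support in $H$ and that the sum over $E$ is external, as the axioms of Section~\ref{sect-chi-cat} require. Second, the abelianness asserted there should be understood for the 1-subcategory. Indeed, take $\chi\co\mathbb{Z}/2\to1$ and $A=\kk=\mathbb{C}$. Then $\End(\un)=\mathbb{C}[\mathbb{Z}/2]$. If a nontrivial idempotent of this algebra had an image $N$, then $\Hom(\un,N)\cong N\oplus N$ would be one dimensional.

\subsection{A criterion for being $\chi$-fusion}
The next theorem extends \cite[Theorem 8.3]{SV2} and turns it into an equivalence.

\begin{thm}\label{thm-criterion}
Let $\kk$ be a field and $A$ be a Hopf $\chi$-coalgebra with faces of finite type. Then $\mmod_\chi(A)$ is a finite $\chi$-tensor category if and only if $A$ is connected. For $\kk$ algebraically closed, it is $\chi$-fusion if and only if $A$ is connected and $A_1$ is semisimple (that is, $\Mod(A_1)$ is semisimple).
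\end{thm}

\begin{proof}
Any submodule of $\un$ is spanned by some of the $u_i$, and $u_j\in A_1u_i$ if and only if $\varepsilon(1_{jj}A_11_{ii})\neq0$. Also $\mmod(A_x)$ contains the modules $A_x1_{ij}$. Therefore $A$ is connected if and only if $\un$ is irreducible and all the categories $\mmod(A_x)$ are nonzero.

Assume that this holds. An endomorphism of $\un$ of degree $1$ preserves the generating line $\kk u_i$, and so is a scalar. Fix $i_0\in I$ and set $p=\sum_j1_{i_0j}\in A_x$. If $M\in\mmod(A_x)$ is nonzero, then $\coev_M$ is nonzero, hence injective, and so $pM\neq0$. As $p$ annihilates $A_x1_{ij}/A_xpA_x1_{ij}$, these quotients vanish, that is, $A_xpA_x=A_x$. By Section~\ref{sect-I-algebras} and Theorem~\ref{thm-mod}, $\mmod_\chi(A)$ is a finite $\chi$-tensor category.

If $A_1$ is semisimple, then $\Hom^1(M,?)\cong\Hom^1(\un,?\odot M^*)$ is exact for every $M\in\mmod(A_x)$, and so $\mmod(A_x)$ is semisimple. Conversely, if $\mmod(A_1)$ is semisimple, then so are the modules $A_11_{ij}$, which generate $\Mod(A_1)$.
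\end{proof}

\subsection{Pivotal elements}
Let $A$ be a Hopf $\chi$-coalgebra with faces. A \emph{pivotal element} of $A$ is a family of invertible elements $G^x_{ij}$ of the algebras $1_{ij}A_x1_{ij}$ such that, for all $a\in1_{i'j'}A_x1_{ij}$,
\begin{gather*}
G^x_{i'j'}\,a=S_xS_{x^{-1}}(a)\,G^x_{ij},\qquad \Delta_{x,y}(G^{xy}_{il})=\sum_jG^x_{ij}\otimes G^y_{jl},\\
\varepsilon(G^1_{ii})=1,\qquad \phi_{x,e}(G^x_{ij})=G^{\chi(e)x}_{ij}.
\end{gather*}

\begin{cor}\label{cor-pivotal}
If $A$ is of finite type, then its pivotal elements correspond bijectively to the pivotal structures on $\mmod_\chi(A)$.
\end{cor}

\begin{proof}
The left dual of a morphism of degree $e$ with source in $\mmod(A_x)$ has degree $\act{(\chi(e)x)^{-1}}{e}=\act{x^{-1}}{e}$ and target in $\mmod(A_{x^{-1}})$. Hence the double dual has degree $e$. Through $M\cong M^{**}$, the double dual functor therefore twists the actions by $S_xS_{x^{-1}}$, fixes the morphisms, and has trivial monoidal constraints. By the Yoneda lemma, a family of automorphisms of the bigraded modules $M$ which is natural for the morphisms of degree $1$ is the action of a unique family of invertible elements $G^x_{ij}$. The first condition above says that these automorphisms are morphisms to the double duals. The next two say that the family is monoidal. The last says that it is natural for the $e$-isomorphisms, and so for all morphisms by \eqref{eq-shift}.
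\end{proof}

The invariance under $\phi$ is not listed in \cite[Corollary 8.2]{SV2}, but it is needed. For $\chi=\id_{\mathbb{Z}/2}$ and $A_x=\mathbb{C}$, the monoidal category $\mmod_\chi(A)$ is equivalent to that of finite dimensional vector spaces and has one pivotal structure, whereas both characters of $\mathbb{Z}/2$ satisfy the other conditions.

\section{Reconstruction}\label{sect-reconstruction}

In this section, $\cc$ is an $E$-additive $\chi$-category and $F\co\cc\to\Mat_I$ is a $\kk$-linear strong monoidal functor. We stress that $F$ is defined on the morphisms of all degrees. Let $F^x_{ij}$ be the functor $X\mapsto F(X)_{ij}$ on $\cc_x$. A $\chi$-functor to $\Mod_\chi(A)$ \emph{lifts} $F$ if its composition with the forgetful functor is monoidally isomorphic to $F$.

\subsection{The bicoalgebra of a monoidal functor}
The product and coproduct below are obtained as in classical Tannaka duality. The $\chi$-action comes from the $e$-isomorphisms.

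\begin{lem}\label{lem-reconstruction}
Assume that, for each $x\in H$, the matrix $(F^x_{ij})$ is locally finite and its entries are representable. Then the $I$-algebras
$$
A_x=\bigoplus_{i,j,i',j'}\Nat(F^x_{ij},F^x_{i'j'}),\quad\text{with }1_{ij}=\id_{F^x_{ij}},
$$
form a $\chi$-bicoalgebra $A$ with faces $I$, and their actions on the values of $F$ define a $\chi$-functor $\widetilde F\co\cc\to\Mod_\chi(A)$ lifting $F$.
\end{lem}

\begin{proof}
The Yoneda lemma, applied in each variable, shows that the canonical map
\begin{equation}\label{eq-Yoneda}
\Nat(F^x_{ij},F^x_{i'j'})\otimes\Nat(F^y_{jl},F^y_{j'l'})\to\Nat(F^x_{ij}\otimes F^y_{jl},F^x_{i'j'}\otimes F^y_{j'l'})
\end{equation}
is bijective, where the functors on the right are defined on $\cc_x\times\cc_y$. The same holds for three factors. An element $a\in1_{i'l'}A_{xy}1_{il}$ acts on $F(X\otimes Y)\cong F(X)\odot F(Y)$, naturally in $X\in\cc_x$ and $Y\in\cc_y$. By \eqref{eq-Yoneda} and the local finiteness, exactly one element of the right-hand side of \eqref{eq-block} acts in the same way. We call it $\Delta_{x,y}(a)$. This uniqueness implies that $\Delta$ is multiplicative, satisfies the first equality in \eqref{eq-face}, and is coassociative (both iterated coproducts of $a$ act as $a$ on $F(X\otimes Y\otimes Z)$).

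For $a\in A_1$, let $\varepsilon(a)$ be the sum of the matrix coefficients of its action on $F(\un)\cong\bigoplus_i\kk u_i$. The last two equalities in \eqref{eq-face} follow, and the action is the one of Section~\ref{sect-modules}. Elements of $A_x$ commute with the images of the unit constraints of $\cc$, since these have degree $1$. Hence \eqref{eq-unit} shows that $\varepsilon$ is a counit.

Let $a\in A_x$, $e\in E$, and $X'\in\cc_{\chi(e)x}$. Choose an $e$-isomorphism $t\co X\to X'$ and set
$$
\phi_{x,e}(a)_{X'}=F(t)\,a_X\,F(t)^{-1}.
$$
If $s\co Y\to Y'$ is another $e$-isomorphism and $\alpha\co X'\to Y'$ has degree $1$, then $s^{-1}\alpha t$ has degree $1$, and so $F(s^{-1}\alpha t)$ commutes with $a$. This shows that $\phi_{x,e}(a)$ is independent of the choices and natural. Clearly $\phi_{x,e}$ is multiplicative. Since $F(t)$ preserves the bigrading and degrees multiply under composition, $\phi_{x,e}$ takes values in $A_{\chi(e)x}$ and \eqref{eq-act1} holds.

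Next, let $t\co X\to X'$ be an $e$-isomorphism and $s\co Y\to Y'$ be an $f$-isomorphism, with $X\in\cc_x$ and $Y\in\cc_y$. Then $t\otimes s$ is an $e\,\act{x}{f}$-isomorphism, and the monoidal constraint of $F$ identifies $F(t\otimes s)$ with $F(t)\odot F(s)$. Thus both sides of \eqref{eq-act2}, evaluated at $a\in A_{xy}$, act on $F(X')\odot F(Y')$ as the conjugate of $a$ by $F(t)\odot F(s)$. They are equal by \eqref{eq-Yoneda}. Hence $A$ is a $\chi$-bicoalgebra with faces $I$.

Finally, by \eqref{eq-shift}, any morphism $\alpha$ of degree $e$ with source in $\cc_x$ satisfies $F(\alpha)a=\phi_{x,e}(a)F(\alpha)$. We let $\widetilde F(\alpha)$ be $F(\alpha)$ placed in degree $e$. The constraints of $F$ are morphisms of $A$-modules of degree $1$, by the definitions of $\Delta$ and $\varepsilon$. So $\widetilde F$ is a $\chi$-functor.
\end{proof}

\subsection{The converse of Theorem~\ref{thm-mod}}
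We use the following theorem of Freyd (see \cite[Section 3]{Mi}). Let $\mathcal{P}$ be a set of objects of a cocomplete abelian category such that the functors $\Hom(P,?)$ with $P\in\mathcal{P}$ are cocontinuous and jointly faithful. Then these functors define an equivalence with the category of additive presheaves on the full subcategory $\mathcal{P}$.

\begin{thm}\label{thm-converse}
The following assertions are equivalent.
\begin{enumerate}
\item There are a $\chi$-bicoalgebra $A$ with faces $I$ and a $\chi$-equivalence $\cc\to\Mod_\chi(A)$ lifting $F$.
\item For each $x\in H$, the category $\cc_x$ is abelian and cocomplete, $F$ is faithful on $\cc_x$, and $(F^x_{ij})$ is a locally finite matrix of representable cocontinuous functors.
\end{enumerate}
In this case, $A$ is unique up to isomorphism.
\end{thm}

\begin{proof}
The forgetful functor of $\Mod_\chi(A)$ satisfies (b), by Section~\ref{sect-I-algebras}. Conversely, assume (b). By Freyd's theorem, the functor $\widetilde F$ of Lemma~\ref{lem-reconstruction} induces equivalences $\cc_x\to\Mod(A_x)$. It is then a $\chi$-equivalence by Section~\ref{sect-additive}.

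Suppose that a $\chi$-equivalence $\cc\to\Mod_\chi(B)$ also lifts $F$. Since $B_x1_{ij}$ represents $M\mapsto M_{ij}$, the action of $B_x$ gives an isomorphism of $I$-algebras $B_x\to A_x$. The coproduct, counit, and $\chi$-action of $B$ have the properties which define those of $A$ in the proof of Lemma~\ref{lem-reconstruction}. So they correspond to them.
\end{proof}

\subsection{Fiber functors}
Let $\kk$ be a field and $\cc$ be a finite $\chi$-tensor category. A \emph{fiber functor with faces $I$} on $\cc$ is a $\kk$-linear strong monoidal functor $F\co\cc\to\mat_I$ which is exact on each $\cc_x$. Such a functor is faithful on each $\cc_x$. Indeed, if $X\in\cc_x$ is nonzero, then $\un\to X\otimes\ld{X}$ is a monomorphism, and so $F(X)\neq0$.

\begin{thm}\label{thm-Tannaka}
Let $F$ be a fiber functor with faces $I$ on a finite $\chi$-tensor category $\cc$. Then there are a connected Hopf $\chi$-coalgebra $A$ with faces $I$ of finite type, unique up to isomorphism, and a $\chi$-equivalence $\cc\to\mmod_\chi(A)$ lifting $F$.
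\end{thm}

\begin{proof}
Each $F^x_{ij}$ is an exact functor from a finite abelian category to finite dimensional vector spaces. So it is represented by a projective object $P_{ij}$ of $\cc_x$. The matrix $(F^x_{ij})$ is locally finite, since $\cc_x$ has finitely many irreducible objects and their images are locally finite. Thus Lemma~\ref{lem-reconstruction} applies. The resulting $A$ is of finite type, because $1_{i'j'}A_x1_{ij}\cong\Hom^1_\cc(P_{i'j'},P_{ij})$.

As $F$ is faithful on $\cc_x$, a direct sum $P$ of finitely many of the $P_{ij}$ is a projective generator. Let $p\in A_x$ be the corresponding idempotent. Each $P_{ij}$ is a summand of a power of $P$, which means that $A_xpA_x=A_x$. The composition of $\widetilde F\co\cc_x\to\mmod(A_x)$ with the equivalence $M\mapsto pM$ of Section~\ref{sect-I-algebras} is the equivalence $\Hom^1_\cc(P,?)$. Hence $\widetilde F\co\cc\to\mmod_\chi(A)$ is a $\chi$-equivalence.

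Since $F$ is strong monoidal, there is a natural isomorphism $F(\ld{X})\cong F(X)^*$ which carries the images of the evaluation and coevaluation of $X$ to $\ev_{F(X)}$ and $\coev_{F(X)}$. For $a\in A_{x^{-1}}$ and $X\in\cc_x$, let $S_x(a)_X$ be the transpose of the action of $a$ on $F(\ld{X})$. The left dual functor is an anti-equivalence from $\cc_x$ to $\cc_{x^{-1}}$. So $S_x\co A_{x^{-1}}\to A_x$ is an anti-multiplicative isomorphism, and $S_x(1_{ij})=1_{ji}$. By construction, $\widetilde F(\ld{X})$ is the module $\widetilde F(X)^*$ of Lemma~\ref{lem-dual}, and the maps $\ev_{F(X)}$ and $\coev_{F(X)}$ are $A_1$-linear. By that lemma, \eqref{eq-antipode} holds on every $F(X)$, that is, it holds in $A_x$. Thus $S$ is an antipode. Finally, $A$ is connected by Theorem~\ref{thm-criterion}, and its uniqueness is proved as in Theorem~\ref{thm-converse}.
\end{proof}

For connected $A$ of finite type with an antipode, the forgetful functor of $\mmod_\chi(A)$ is a fiber functor. The case of one face therefore reads as follows.

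\begin{cor}\label{cor-one-face}
A finite $\chi$-tensor category $\cc$ is $\chi$-equivalent to $\mmod_\chi(A)$, for a Hopf $\chi$-coalgebra $A$ of finite type in the sense of \cite{SV2}, if and only if there is a $\kk$-linear strong monoidal functor from $\cc$ to finite dimensional vector spaces which is exact on each $\cc_x$.
\end{cor}

\section{Realization of crossed module-fusion categories}\label{sect-fusion}

In this section, $\kk$ is an algebraically closed field of any characteristic. We prove that every $\chi$-fusion category has a fiber functor with faces.

\subsection{Stabilizers}
Let $\cc$ be a $\chi$-fusion category, and let $\Irr(\cc_x)$ be a set of representatives of the irreducible objects of $\cc_x$. Recall from \cite[Section 3.3]{EGNO} that the Frobenius--Perron dimension is a ring homomorphism from the Grothendieck ring of $\cc_1$ to $\mathbb{R}$. It is positive on nonzero objects and equal to $1$ on invertible objects. The element $R=\sum_{V\in\Irr(\cc_1)}\FP(V)V$ satisfies
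\begin{equation}\label{eq-regular}
YR=RY=\FP(Y)R\quad\text{for all }Y\in\cc_1,
\end{equation}
and $\FP(\cc_1)=\FP(R)$. The \emph{stabilizer} of an irreducible object $X$ of $\cc_x$ is the finite group $\Gamma_X$ of invertible objects $g\in\Irr(\cc_1)$ such that $X\otimes g\cong X$ in $\cc_x$.

\begin{lem}\label{lem-stab}
The order of $\Gamma_X$ is nonzero in $\kk$. Moreover, for all $x\in H$,
$$
\sum_{X\in\Irr(\cc_x)}|\Gamma_X|\leq\FP(\cc_1).
$$
\end{lem}

\begin{proof}
We work in $\cc^1$. The evaluation $X\otimes X^\vee\to\un$ makes $B=X^\vee\otimes X$ an algebra in $\cc_1$ and defines a right action $\rho\co X\otimes B\to X$. The product of $B$ is $\id_{X^\vee}\otimes\rho$. For $V\in\cc_1$, the map $\iota\mapsto\rho(\id_X\otimes\iota)$ is a bijection $\Hom^1_\cc(V,B)\to\Hom^1_\cc(X\otimes V,X)$. Hence
$$
B=\Omega\oplus\Omega'\quad\text{with}\quad\Omega=\bigoplus_{g\in\Gamma_X}g,
$$
where $\Omega'$ has no invertible summand, and $\rho$ restricts to isomorphisms $\rho_g\co X\otimes g\to X$. All the irreducible summands of $\Omega\otimes\Omega$ are invertible, and none of those of $\Omega'\otimes\Omega$ is. So $\Omega$ is a subalgebra, and the above decomposition is one of right $\Omega$-modules.

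We first show that $X$ is projective as a right $\Omega$-module. The right $\Omega$-modules in $\cc_x$ form an abelian category with finite dimensional Hom-spaces, so the Krull--Schmidt theorem holds in it. Its projective objects are the summands of the free modules $W\otimes\Omega$ with $W\in\cc_x$. They are preserved by the left action of $\cc_1$. For a module $N$, set
$$
d(N)=\sum_{V\in\Irr(\cc_1)}\FP(V)\,\ell(V\otimes N),
$$
where $\ell$ is the length in $\cc_x$. The function $d$ is additive and positive on nonzero modules, and $d(Y\otimes N)=\FP(Y)d(N)$ for $Y\in\cc_1$ by \eqref{eq-regular}. Write $N=P\oplus N'$, where $P$ is projective and $N'$ has no nonzero projective summand, and set $\delta(N)=d(N')$. Then $\delta$ is additive. Since $Y\otimes P$ is projective,
\begin{equation}\label{eq-delta}
\delta(Y\otimes N)\leq d(Y\otimes N')=\FP(Y)\,\delta(N).
\end{equation}
Take $N=V\otimes X$ in \eqref{eq-delta}, multiply by $\FP(V)$, and sum over $V\in\Irr(\cc_1)$. The result is an equality, since $W\mapsto\delta(W\otimes X)$ is additive and $YR=\FP(Y)R$. So each of the inequalities is an equality. For $V=\un$, we get
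$$
\delta(Y\otimes X)=\FP(Y)\,\delta(X)\quad\text{for all }Y\in\cc_1.
$$
Now let $Y=X\otimes X^\vee$. The module $Y\otimes X=X\otimes B$ has the nonzero free summand $X\otimes\Omega$. Therefore $\delta(Y\otimes X)<\FP(Y)d(X)$, and so $\delta(X)<d(X)$. Being indecomposable, $X$ is projective.

Consequently, $\rho\co X\otimes\Omega\to X$ has an $\Omega$-linear section, with components $\sigma_g\co X\to X\otimes g$. Write $\rho_g\sigma_g=c_g\,\id_X$ with $c_g\in\kk$, and let $m_{g,h}\co g\otimes h\to gh$ be the components of the product of $\Omega$. The linearity of the section and the associativity of the action read
$$
\sigma_{gh}\rho_h=(\id_X\otimes m_{g,h})(\sigma_g\otimes\id_h)\quad\text{and}\quad\rho_{gh}(\id_X\otimes m_{g,h})=\rho_h(\rho_g\otimes\id_h).
$$
Together they give $c_{gh}\rho_h=c_g\rho_h$. So all the $c_g$ are equal to some $c$, and $1=\sum_gc_g=|\Gamma_X|\,c$. This proves the first assertion.

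For the second, let $r$ be the right multiplication by $R$ on the real vector space with basis $\Irr(\cc_x)$. Its entry at $(X',X)$ is
$$
\sum_V\FP(V)\dim\Hom^1_\cc(X\otimes V,X')=\FP(X^\vee\otimes X').
$$
This is positive, since $X'$ is a summand of $X\otimes X^\vee\otimes X'$. Also $r^2=\FP(\cc_1)\,r$ by \eqref{eq-regular}. By Perron's theorem, $\FP(\cc_1)$ is a simple eigenvalue of $r$, and the other eigenvalues vanish. Taking the trace, we obtain
\[
\FP(\cc_1)=\sum_X\FP(X^\vee\otimes X)\geq\sum_X|\Gamma_X|.\qedhere
\]
\end{proof}

\subsection{The realization theorem}
We can now state our main result. No assumption is made on the crossed module $\chi$.

\begin{thm}\label{thm-main}
A $\chi$-category $\cc$ over $\kk$ is $\chi$-fusion if and only if it is $\chi$-equivalent to $\mmod_\chi(A)$, where $A$ is a connected Hopf $\chi$-coalgebra with faces, of finite type, with $A_1$ semisimple. If $\Coker(\chi)$ is finite, then $A$ can be chosen with at most $|\Coker(\chi)|\,\FP(\cc_1)$ faces, so that every $A_x$ is unital and finite dimensional.
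\end{thm}

\begin{proof}
By Theorems~\ref{thm-criterion} and~\ref{thm-Tannaka}, it suffices to construct a fiber functor on a given $\chi$-fusion category $\cc$ and to count its faces. Call an object irreducible if it is so in some $\cc_x$. The target of an $e$-isomorphism with irreducible source is irreducible, since its endomorphisms of degree $1$ are scalars. So, by \eqref{eq-shift}, the spaces $\Hom^e_\cc(X,Y)$ between irreducible objects have dimension at most one, and their nonzero elements are invertible. In particular, for $X$ irreducible,
$$
E_X=\{e\in E\mid\End^e_\cc(X)\neq0\}
$$
is a subgroup of $\Ker(\chi)$, and $\End_\cc(X)$ is a twisted group algebra of $E_X$.

\emph{A quotient of $\cc$.} As in any monoidal category, the algebra $Z=\End_\cc(\un)$ is commutative. Its nonzero homogeneous elements form an abelian group containing $\kk^*$. Since $\kk^*$ is divisible, this group retracts onto $\kk^*$. A retraction extends linearly to an algebra homomorphism $\lambda\co Z\to\kk$. Let $\cc_\lambda$ be the category with the same objects as $\cc$ and with
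$$
\Hom_{\cc_\lambda}(X,Y)=\Hom_\cc(X,Y)\big/\bigl\langle\alpha\otimes z-\lambda(z)\alpha\ \big|\ \alpha\in\Hom_\cc(X,Y),\ z\in Z\bigr\rangle.
$$
The subspaces by which we divide are stable under composition on both sides, and under $\beta\otimes?$ for every morphism $\beta$ of $\cc$. Hence $\cc_\lambda$ is a left module category over the whole of $\cc$. So is its idempotent completion $\mm$. We denote the action by $\triangleright$.

\emph{The category $\mm$ is semisimple.} For $e\in\Ker(\chi)$, choose an $e$-isomorphism $t_e\co\un\to T_e$. Then $T_e\in\cc_1$, and $T_e\otimes T_f\cong T_{ef}$ in $\cc_1$ because $t_e\otimes t_f$ is an $ef$-isomorphism. Thus $e\mapsto T_e$ is a homomorphism from $\Ker(\chi)$ to the group of classes of invertible objects of $\cc_1$. By \eqref{eq-shift}, its kernel is $K=E_\un$.

Let $X\in\cc_x$ be irreducible. Applying \eqref{eq-shift} to the $\act{x}{e}$-isomorphism $\id_X\otimes t_e$, we see that $\act{x}{e}\in E_X$ if and only if $X\otimes T_e\cong X$ in $\cc_x$. Therefore $E_X/\act{x}{K}$ embeds in $\Gamma_X$. The algebra homomorphism $z\mapsto\id_X\otimes z$ sends $Z$ to the center of $\End_\cc(X)$, and it sends the component of degree $e\in K$ onto the component of degree $\act{x}{e}$. So $\End_\cc(X)$ is a free $Z$-module, with a basis of homogeneous invertible elements indexed by $E_X/\act{x}{K}$. It follows that
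$$
\End_{\cc_\lambda}(X)=\End_\cc(X)\otimes_Z\kk
$$
is a twisted group algebra of $E_X/\act{x}{K}$. In particular, it is nonzero and has dimension at most $|\Gamma_X|$. It is semisimple, by Lemma~\ref{lem-stab} and Maschke's theorem.

Let $\mathcal{X}$ be a set of representatives of the irreducible objects up to isomorphisms of arbitrary degree. There is no nonzero morphism between distinct elements of $\mathcal{X}$, and each object of $\cc_\lambda$ is a finite direct sum of elements of $\mathcal{X}$. Hence $\mm$ is the direct sum, over $X\in\mathcal{X}$, of the categories of finitely generated projective right $\End_{\cc_\lambda}(X)$-modules. So $\mm$ is nonzero and semisimple, its objects have finite length, and its irreducible objects have only scalar endomorphisms.

\emph{The fiber functor.} Let $I$ be a set of representatives of the irreducible objects of $\mm$. For an object $Y$ and a morphism $\alpha$ of $\cc$, set
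$$
F(Y)_{ij}=\Hom_\mm(i,Y\triangleright j)\quad\text{and}\quad F(\alpha)(v)=(\alpha\triangleright\id_j)v.
$$
These spaces are finite dimensional. Each column of $F(Y)$ has finitely many nonzero entries, because $Y\triangleright j$ has finite length. So does each row, because $F(Y)_{ij}\cong\Hom_\mm(\ld{Y}\triangleright i,j)$. We have $F(\un)=\un$, and the maps
$$
\bigoplus_jF(Y)_{ij}\otimes F(Y')_{jl}\to F(Y\otimes Y')_{il},\quad v\otimes w\mapsto(\id_Y\triangleright w)v
$$
are bijective by the semisimplicity of $\mm$. They are associative and unital. They are natural for the morphisms of all degrees, since $\triangleright$ is a bifunctor on $\cc\times\mm$. Finally, $F$ is exact on the semisimple categories $\cc_x$. Thus $F$ is a fiber functor with faces $I$.

\emph{The number of faces.} Assume that $\Coker(\chi)$ is finite, and let $H_0\subset H$ be a set of representatives of its elements. By $E$-additivity, we may choose $\mathcal{X}$ inside $\bigcup_{x\in H_0}\Irr(\cc_x)$. Then Lemma~\ref{lem-stab} gives
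\[
|I|\leq\sum_{X\in\mathcal{X}}\dim\End_{\cc_\lambda}(X)\leq\sum_{x\in H_0}\ \sum_{X\in\Irr(\cc_x)}|\Gamma_X|\leq|\Coker(\chi)|\,\FP(\cc_1).\qedhere
\]
\end{proof}

Combining this with Corollary~\ref{cor-pivotal}, we obtain the next statement. It covers in particular the spherical categories over $\kk$ used in the state sums of \cite{SV1}.

\begin{cor}
Every pivotal $\chi$-fusion category over $\kk$ is equivalent, as a pivotal $\chi$-category, to $\mmod_\chi(A)$ for some $A$ as in Theorem~\ref{thm-main} equipped with a pivotal element.
\end{cor}

\section{Optimality}\label{sect-optimal}

In this section, we show by examples that the bound in Theorem~\ref{thm-main} cannot be lowered and that its hypotheses are needed. Here $\kk$ is a field, $E$ is abelian, and both $\chi$ and the action of $H$ on $E$ are trivial.

\subsection{A family of $\chi$-categories}
Let $\bb$ be a finite $(1\to H)$-tensor category, and let $\theta$ be a homomorphism from $E$ to the group of monoidal automorphisms of the identity functor of $\bb$. Define $\bb_\theta$ to have the same objects as $\bb$. Its morphisms of degree $e$ are the pairs $(\alpha,e)$ with $\alpha$ a morphism of $\bb$. They are composed componentwise, and
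$$
(\alpha,e)\otimes(\beta,f)=\bigl(\alpha\,\theta(f)_X\otimes\beta,\ ef\bigr),
$$
where $X$ is the source of $\alpha$. This product is functorial because $\theta(f)$ is natural, and associative because $\theta(f)$ is monoidal. So $\bb_\theta$ is a finite $\chi$-tensor category with 1-subcategory $\bb$.

Let $F$ be a fiber functor with faces $I$ on $\bb_\theta$. The image of $z_f=(\id_\un,f)$ multiplies $u_i$ by a scalar $\lambda_i(f)$, and each $\lambda_i$ is a character of $E$. Applying $F$ to the equality $\id_X\otimes z_f=z_f\otimes(\theta(f)_X,1)$, we get
\begin{equation}\label{eq-theta}
F\bigl(\theta(f)_X,1\bigr)=\lambda_i(f)^{-1}\lambda_j(f)\,\id\quad\text{on }F(X)_{ij}.
\end{equation}

\subsection{Example}
Let $\kk=\mathbb{C}$, and let $q\co G\to H$ be a surjective homomorphism of abelian groups with finite kernel. Let $\omega\co G\times E\to\mathbb{C}^*$ be a bicharacter such that $g\mapsto\omega(g,\cdot)$ is injective. Take for $\bb$ the category of finite dimensional $G$-graded vector spaces, graded by $H$ through $q$, and let $\theta(f)$ act on the irreducible object $g\in G$ by $\omega(g,f)$. Then $\cc=\bb_\theta$ is $\chi$-fusion.

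Any fiber functor $F$ on $\cc$ has at least $|G|$ faces. Indeed, fix a face $i$. For each $g\in G$, the row $i$ of $F(g)$ is nonzero, since $F(g)\odot F(g^{-1})\cong\un$. By \eqref{eq-theta}, there is a face $j$ with $\lambda_j=\lambda_i\,\omega(g,\cdot)$, and these characters are pairwise distinct. We draw three conclusions.
\begin{enumerate}
\item If $G$ is finite (and $E$ is its dual group, say), then $|G|=|\Coker(\chi)|\,\FP(\cc_1)$. So the bound of Theorem~\ref{thm-main} is attained for all positive integer values of its two factors.
\item If $G=H=E=\mathbb{Z}$ and $\omega(g,f)=2^{gf}$, then no finite set of faces suffices.
\item If $G\neq1$, then $\cc$ does not come from a Hopf $\chi$-coalgebra with one face. Yet $\cc^1$ comes from the Hopf $H$-coalgebra of functions on the fibers of $q$. So the condition of Corollary~\ref{cor-one-face} cannot be tested on the 1-subcategory.
\end{enumerate}

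There is a fiber functor with faces $I=G$. The entry $F(g)_{ij}$ is $\mathbb{C}$ if $j=ig$ and zero otherwise, and $(\id_g,f)$ acts on it by $\omega(i,f)$. The algebra $A_x$ given by Theorem~\ref{thm-Tannaka} has a basis of matrix units $b^g_{i',i}$, with $g\in q^{-1}(x)$ and $i,i'\in G$. Its nonzero face idempotents are $1_{i,ig}=b^g_{i,i}$, and
\begin{align*}
\Delta_{x,y}(b^g_{i',i})&=\sum_{h\in q^{-1}(x)}b^h_{i',i}\otimes b^{h^{-1}g}_{i'h,ih}, & \varepsilon(b^g_{i',i})&=\delta_{g,1},\\
\phi_{x,f}(b^g_{i',i})&=\omega(i'i^{-1},f)\,b^g_{i',i}, & S_x(b^g_{i',i})&=b^{g^{-1}}_{ig,i'g}.
\end{align*}

\subsection{Example}
Let $\kk$ be algebraically closed of characteristic $p>0$, and let $H=1$ and $E=\mathbb{Z}/p$. Take for $\bb$ the category of finite dimensional representations of $E$, and for $\theta(f)$ the action of $f$. All characters of $E$ are trivial. By \eqref{eq-theta}, a fiber functor on $\bb_\theta$ would send every $(\theta(f)_X,1)$ to the identity, contradicting its faithfulness on $\bb$. So $\bb_\theta$ has no fiber functor, whatever the set of faces. Thus Theorem~\ref{thm-main} does not extend to all finite $\chi$-tensor categories, even if their 1-subcategory comes from a Hopf algebra.

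\subsection{Example}
Let $\kk=\mathbb{R}$, $H=1$, and $E=\mathbb{Z}/2$. Let $\cc$ have as objects the finite dimensional real vector spaces, and let $\Hom_\cc(X,Y)=\Hom_{\mathbb{R}}(X,Y)\otimes_{\mathbb{R}}\mathbb{C}$, graded by real and imaginary parts. With the usual tensor product, $\cc$ is $\chi$-fusion over $\mathbb{R}$. A fiber functor would give an $\mathbb{R}$-algebra homomorphism from $\End_\cc(\un)=\mathbb{C}$ to $\mathbb{R}$. So Theorem~\ref{thm-main} fails over $\mathbb{R}$.

\end{document}
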